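\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\pre}{\operatorname{pre}}

\title{A Short Proof That Polar Codes Achieve the Uniform Rate Region of General Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit polar coding for the $m$-user binary-input multiple access channel. Mahdavifar, El-Khamy, Lee and Kang showed that ordinary polar encoders and a joint successive cancellation decoder achieve the whole uniform rate region. The main step is to approximate any point of the dominant face by a decoding order on a base code of length $L$. We give a short proof based on one rule: while some user is more than $1/L$ below its target rate, postpone one of its bits. The process must stop, and the order at which it stops proves the known bound $(m-1)\sqrt m/L$ on the covering radius. The coding theorem follows, with complexity $O(N\log N)$ and frame error probability below $2^{-N^\beta}$ at block length $N$, for every $\beta<1/2$. Running the same argument backwards improves the bound to $\sqrt m/L$, which is optimal up to a constant factor when $m\le 2L+1$.
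\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{olar} codes \cite{Arikan} reach the symmetric capacity of every binary-input discrete memoryless channel (B-DMC) with encoders and decoders of complexity $O(N\log N)$. For a multiple access channel (MAC), the corresponding goal is the \emph{uniform rate region}, the rate region for independent uniform inputs. The MAC polarization of \cite{STY,AT2} attains the optimal sum-rate, but it can miss parts of this region.

Ar{\i}kan \cite{Arikan3} found that the rates of two users can be traded by interleaving their bits in the decoder, with no change to the polar transform. His result concerns Slepian--Wolf coding, and \"Onay \cite{Onay} carried it over to the two-user MAC. With two users the dominant face of the region is a segment, which can be swept from end to end by moving one bit at a time. With $m$ users it is a polytope of dimension up to $m-1$, and all rates have to be controlled at once.

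We know of two earlier arguments for general $m$. Wang and \c{S}a\c{s}o\u{g}lu \cite{WS} use induction on the number of users. Mahdavifar, El-Khamy, Lee and Kang \cite{MELK} take a decoding order whose rates are nearest to the target and study paths in a graph on the users. They obtain the explicit bound $(m-1)\sqrt m/L$ on the covering radius, where $L$ is the length of a base code, and they deduce the coding theorem from it.

In this paper we prove the results of \cite{MELK} by a shorter route. The decoder works in rounds, and each user has an integer \emph{delay} that determines the rounds of its bits. One more unit of delay gives a user at most $1/L$ more rate and helps nobody else. If we delay only those users that are more than $1/L$ below target, then every delayed user stays below target. Such users can never all move past an empty round, since a group that is decoded last receives the largest sum-rate the region allows it. Hence the process stops, and at that point no user is short by more than $1/L$.

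Several ingredients come from earlier work. The coding scheme is that of \cite{MELK}. The estimate for moving a single bit, and the scaling of a short decoding order to a long one, appear in \cite{Arikan3,MELK}. The observation about a group decoded last is also used in \cite{MELK}. Cutting each user into at most two pieces is familiar from rate splitting \cite{GRUW} and generalized time sharing \cite{Rimoldi}. Raising delays one unit at a time is patterned on ascending auctions \cite{DGS}, and the empty round resembles the gap heuristic for maximum flows \cite{CG}. Our contribution is the delay argument and the bounds it gives. The only coding results we quote concern single-user channels.

Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:example} runs the procedure on a $3$-user example. Section~\ref{sec:cover} bounds the covering radius. Section~\ref{sec:coding} derives the coding theorem and compares the proof with earlier ones, and Section~\ref{sec:end} concludes.

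\section{Preliminaries}\label{sec:prelim}

\subsection{Polar codes}

Write $[K]=\{1,\dots,K\}$ and $G=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ over $\mathbb F_2$. For a B-DMC $P$, let $I(P)$ be the mutual information in bits under a uniform input, and let
\[
Z(P)=\sum_y\sqrt{P(y|0)P(y|1)}.
\]
Let $K=2^k$, let $A$ be uniform on $\{0,1\}^K$, and send $AG^{\otimes k}$ over $K$ independent copies of $P$. For $c\in[K]$, the \emph{bit-channel} $P_K^{(c)}$ has input $A_c$. Its output consists of the $K$ channel outputs and $A_1,\dots,A_{c-1}$. The following facts hold for every B-DMC $P$.

\begin{itemize}
\item[(F1)] For $0<\gamma<1/2$, the fraction of $c\in[K]$ with $Z(P_K^{(c)})\le 2^{-K^\gamma}$ tends to $I(P)$ as $k\to\infty$ \cite{Arikan,AT}.
\item[(F2)] The maximum-likelihood decision on a uniform input of $P$ is wrong with probability at most $Z(P)$ \cite{Arikan}.
\item[(F3)] Multiplication by $G^{\otimes k}$ takes $O(K\log K)$ operations. So does successive cancellation decoding, given the likelihoods of the $K$ outputs \cite{Arikan}. This decoder sets each frozen bit to its known value. It decides each other bit by maximum likelihood for its bit-channel, using the earlier decisions in place of the earlier bits.
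\end{itemize}
The generator matrix of \cite{Arikan} differs from $G^{\otimes k}$ by a column permutation, which only reorders the outputs.

\subsection{Multiple access channels}

Let $W$ be a discrete memoryless MAC with $m\ge2$ binary inputs. Let $Y$ be its output when the inputs $X[1],\dots,X[m]$ are independent and uniform. For $\cB\subseteq[m]$, write $X[\cB]=(X[j])_{j\in\cB}$ and
\[
f(\cB)=I(X[\cB];Y,X[\cB^c]).
\]
The uniform rate region consists of the vectors $\bQ\ge0$ with
\begin{equation}\label{eq:region}
\sum_{j\in\cB}Q_j\le f(\cB)\qquad\text{for all }\cB\subseteq[m].
\end{equation}
Its \emph{dominant face} $\cD(W)$ is the part on which $\sum_jQ_j=f([m])$. Every point of the region lies coordinatewise below a point of $\cD(W)$, so it suffices to achieve this face.

\subsection{Base codes}

Let $L=2^l$. In the \emph{base code} of length $L$, user $j$ has bits $U_1[j],\dots,U_L[j]$ and sends $X_1^L[j]=U_1^L[j]G^{\otimes l}$. All $mL$ bits are independent and uniform, and $Y_1^L$ is the output of the $L$ uses of $W$. We label a bit by $b=(j,i)$ and write $U_b=U_i[j]$.

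Let $\cP_L$ be the set of orderings of the $mL$ bits in which each user's bits keep their natural order. For $\pi\in\cP_L$, let $\pre(b)$ be the set of bits before $b$. Let $W_b$ be the B-DMC from $U_b$ to $(Y_1^L,U_{\pre(b)})$. Then
\begin{equation}\label{eq:term}
I(W_b)=1-H(U_b\mid Y_1^L,U_{\pre(b)})
\end{equation}
lies in $[0,1]$, and it cannot decrease when $\pre(b)$ grows. The rate vector $\bR^{(\pi)}$ is given by
\[
R_j^{(\pi)}=\frac1L\sum_{i=1}^L I(W_{(j,i)}).
\]
The \emph{covering radius} is the Euclidean quantity
\[
r=\max_{\bQ\in\cD(W)}\ \min_{\pi\in\cP_L}\|\bQ-\bR^{(\pi)}\|.
\]

\section{The procedure for a $3$-user multiple access channel}\label{sec:example}

This section is only an illustration. Take the parity channel $Y=X[1]\oplus X[2]\oplus X[3]$, whose dominant face is the simplex of nonnegative vectors with sum $1$. Observing $Y_1^L$ is equivalent to observing $U_i[1]\oplus U_i[2]\oplus U_i[3]$ for every $i$. So among the three bits with index $i$, the one decoded last has $I(W_b)=1$ and the other two have $I(W_b)=0$.

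Let $L=4$ and $\bQ=(0.4,0.4,0.2)$. Initially all bits are in round $1$, where the users are served in the order $1,2,3$. Whenever a user is more than $1/4$ below its target, we move the last bit of its first round to the next round. In the table, each digit names the owner of a bit and a bar separates the rounds.

\begin{center}
\begin{tabular}{clc}
Delays & Decoding order & Rates\\ \hline
$(0,0,0)$ & $1111\ 2222\ 3333$ & $(0,0,1)$\\
$(1,0,0)$ & $111\ 2222\ 3333\mid 1$ & $(1/4,0,3/4)$\\
$(1,1,0)$ & $111\ 222\ 3333\mid 1\ 2$ & $(0,1/4,3/4)$\\
$(2,1,0)$ & $11\ 222\ 3333\mid 11\ 2$ & $(1/4,1/4,1/2)$
\end{tabular}
\end{center}

In the last row no user is short by more than $1/4$. The second move cancels the gain from the first, so the rates need not get closer to $\bQ$ at each step. Termination is proved instead by bounding the delays.

\section{Bounding the covering radius of the dominant face}\label{sec:cover}

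We say that a set $\cB$ of users is \emph{decoded last} if all of their bits come after all bits of the other users.

\begin{lemma}\label{lem:last}
For $\pi\in\cP_L$ and $\cB\subseteq[m]$, we have $\sum_{j\in\cB}R_j^{(\pi)}\le f(\cB)$, with equality if $\cB$ is decoded last. In particular, $\bR^{(\pi)}\in\cD(W)$.
\end{lemma}

\begin{proof}
For each bit of a user in $\cB$, add all bits of the users in $\cB^c$ to the conditioning in \eqref{eq:term}. No term decreases, and no term changes if $\cB$ is decoded last. By the chain rule, the new terms sum to
\[
|\cB|L-H\bigl(U_1^L[\cB]\bigm|Y_1^L,U_1^L[\cB^c]\bigr).
\]
Since $G^{\otimes l}$ is invertible, we may replace $U$ by $X$. The $L$ channel uses are independent and identically distributed, so the sum is $Lf(\cB)$. The final assertion holds because $[m]$ is always decoded last.
\end{proof}

Given a vector of delays $t\in\mathbb Z^m$, place the bit $(j,i)$ in
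\[
\text{round }\ \Bigl\lceil\frac{i+t_j}{L}\Bigr\rceil .
\]
Order the bits by round, then by $j$, then by $i$. This order belongs to $\cP_L$, and we write $R_j(t)$ for its rates. Each user occupies one round or two consecutive rounds. A user with $t_j=0$ occupies round $1$ only.

\begin{lemma}\label{lem:delay}
Increasing $t_j$ by one increases $R_j(t)$ by at most $1/L$, and increases no other rate.
\end{lemma}

\begin{proof}
Only one bit changes round, namely the bit $b=(j,i)$ for which $L$ divides $i+t_j$. It moves later, and it passes only bits of other users, because both orders are in $\cP_L$. The bits it passes lose a predecessor, so their terms \eqref{eq:term} do not increase. The term of $b$ increases by at most $1$. All remaining terms are unchanged.
\end{proof}

These two facts suffice for the main theorem of this section.

\begin{theorem}\label{thm:cover}
For every $\bQ\in\cD(W)$ there is $\pi\in\cP_L$ with
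\[
-\frac1L\le R_j^{(\pi)}-Q_j\le\frac{m-1}{L}\qquad\text{for all }j\in[m].
\]
\end{theorem}

\begin{proof}
Call an integer vector $t\ge0$ \emph{admissible} if $R_j(t)<Q_j$ whenever $t_j>0$. The zero vector is admissible.

There are only finitely many admissible vectors. Indeed, let $t$ be one. At most $2m$ rounds are occupied, so one of the rounds $1,\dots,2m+1$ is empty. Each user lies entirely on one side of that round. The set $\cB$ of users after it is decoded last, and its members have $t_j>0$. If $\cB$ were nonempty, Lemma~\ref{lem:last} would give
\[
f(\cB)=\sum_{j\in\cB}R_j(t)<\sum_{j\in\cB}Q_j,
\]
contrary to \eqref{eq:region}. So no bit lies beyond round $2m$, and $t_j<2mL$ for all $j$.

Choose an admissible $t$ with $\sum_jt_j$ maximal. If $R_j(t)<Q_j-1/L$ for some $j$, then by Lemma~\ref{lem:delay} increasing $t_j$ by one gives another admissible vector, a contradiction. Thus $R_j(t)-Q_j\ge-1/L$ for all $j$. These $m$ differences sum to zero by Lemma~\ref{lem:last}, so each is at most $(m-1)/L$.
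\end{proof}

\begin{corollary}\label{cor:radius}
The covering radius is at most $(m-1)\sqrt m/L$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:cover}, each of the $m$ coordinates of $\bR^{(\pi)}-\bQ$ has absolute value at most $(m-1)/L$.
\end{proof}

\noindent\textbf{Remark.}
Theorem~\ref{thm:cover} and Corollary~\ref{cor:radius} contain Theorem~5 and Corollary~6 of \cite{MELK}. The proof also shows that the procedure of Section~\ref{sec:example} works on every channel: it visits only admissible vectors, so it stops in fewer than $2m^2L$ steps. Since the rates sum to $\sum_jQ_j$, some user is never delayed. The final order therefore has at most $2m-1$ runs of bits belonging to a single user.

\medskip
The rest of this section is a strengthening that is not needed for the coding theorem. It comes from applying the same argument in the opposite direction.

\begin{theorem}\label{thm:sharp}
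For every $\bQ\in\cD(W)$ there is $\pi\in\cP_L$ with $|R_j^{(\pi)}-Q_j|\le1/L$ for all $j$. Hence $r\le\sqrt m/L$.
\end{theorem}

\begin{proof}
Let $s\ge0$ be the delay vector chosen in the proof of Theorem~\ref{thm:cover}. Consider the integer vectors $t\le s$ such that $R_j(t)\ge Q_j-1/L$ for all $j$, and $R_j(t)>Q_j$ whenever $t_j<s_j$. The vector $s$ is one of them.

For any such $t$, one of the rounds $-2m,\dots,0$ is empty. The users in the set $\cA$ before that round have $t_j<0\le s_j$, so each exceeds its target. The set $\cA^c$ is decoded last, so its sum-rate is at least $\sum_{j\in\cA^c}Q_j$. As $\sum_jR_j(t)=\sum_jQ_j$, the set $\cA$ must be empty. Thus these vectors are bounded below, and we may choose one with $\sum_jt_j$ minimal.

Suppose that $R_j(t)>Q_j+1/L$, and decrease $t_j$ by one. By Lemma~\ref{lem:delay}, user $j$ still exceeds its target and no other rate falls. This contradicts minimality.
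\end{proof}

\noindent\textbf{Remark.}
For the $m$-user parity channel, every $R_j^{(\pi)}$ is a multiple of $1/L$, as in Section~\ref{sec:example}. If $m\le2L+1$, its dominant face contains a point with $Q_1=\dots=Q_{m-1}=1/(2L)$. Therefore $r\ge\sqrt{m-1}/(2L)$ for this channel.

\section{Achieving the uniform rate region from a base code}\label{sec:coding}

Fix $L=2^l$ and $\pi\in\cP_L$, and let $K=2^k$ and $N=LK=2^n$. User $j$ now has $N$ independent uniform input bits and multiplies them by $G^{\otimes n}$ to obtain $X_1^N[j]$. Cut these input bits into $L$ consecutive blocks of length $K$, and for $b=(j,i)$ let $A_b$ be the $i$-th block of user $j$.

The joint successive cancellation decoder takes the blocks in the order $\pi$, and the bits of each block in their natural order. Let $W_{b,c}$ be the channel from the $c$-th bit of $A_b$ to the output $Y_1^N$ together with all earlier bits.

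\begin{lemma}\label{lem:split}
Up to a relabeling of its outputs, $W_{b,c}$ is the single-user bit-channel $(W_b)_K^{(c)}$.
\end{lemma}

\begin{proof}
Put $V_b=A_bG^{\otimes k}$. The bits $V_{b,s}$, over all $b$ and $s\in[K]$, are independent and uniform. Since $G^{\otimes n}=G^{\otimes l}\otimes G^{\otimes k}$, we have
\[
\bigl(X_{(i-1)K+s}[j]\bigr)_{i\in[L]}=\bigl(V_{(j,i),s}\bigr)_{i\in[L]}\,G^{\otimes l}
\]
for all $j$ and $s$. So the channel uses split into $K$ independent copies of the base code, and in copy $s$ the role of $U_b$ is played by $V_{b,s}$.

Knowing $A_{b'}$ for $b'\in\pre(b)$ is the same as knowing $V_{b'}$ for $b'\in\pre(b)$. Hence $Y_1^N$ and the earlier blocks together form the output of $K$ independent copies of $W_b$ with input $V_b=A_bG^{\otimes k}$. Adjoining the first $c-1$ bits of $A_b$ gives $(W_b)_K^{(c)}$.
\end{proof}

\subsection{Code construction, error probability and complexity}

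For $0<\beta<1/2$, the \emph{good} positions of user $j$ are
\[
\cG_N^{(j)}=\Bigl\{(i,c):\ Z(W_{(j,i),c})<\frac{2^{-N^\beta}}{mN}\Bigr\}.
\]
These positions carry the message of user $j$. The other positions are frozen to values known to the receiver. We can now prove the main result, which is Theorem~10 of \cite{MELK} together with its complexity bound.

\begin{theorem}\label{thm:main}
Let $W$ be an $m$-user binary-input discrete MAC, and let $\bQ\in\cD(W)$, $\epsilon>0$ and $\beta<1/2$. There is a family of polar codes whose rate vectors converge, as $N=2^n\to\infty$, to a point of $\cD(W)$ within distance $\epsilon$ of $\bQ$. Under joint successive cancellation decoding, the frame error probability is less than $2^{-N^\beta}$. Encoding and decoding take $O(N\log N)$ operations.
\end{theorem}

\begin{proof}
We may assume $\beta>0$, since increasing $\beta$ strengthens the claim. Fix $L=2^l>(m-1)\sqrt m/\epsilon$. By Corollary~\ref{cor:radius} and Lemma~\ref{lem:last}, some $\pi\in\cP_L$ has $\bR^{(\pi)}\in\cD(W)$ and $\|\bR^{(\pi)}-\bQ\|<\epsilon$. We use the construction above with this $\pi$.

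\emph{Rates.} Choose $\gamma$ with $\beta<\gamma<1/2$. As $N=LK$ with $L$ fixed, for large $K$ we have
\[
2^{-K^\gamma}<\frac{2^{-N^\beta}}{mN}<2^{-K^\beta}.
\]
By Lemma~\ref{lem:split} and (F1), applied with both exponents, the fraction of good positions in block $b$ tends to $I(W_b)$. Averaging over the $L$ blocks of user $j$ gives $|\cG_N^{(j)}|/N\to R_j^{(\pi)}$.

\emph{Error probability.} First draw the frozen bits independently and uniformly, so that all input bits are independent and uniform. If decoding fails, its first error is at a good position and is made with all earlier bits correct. By (F2) and the union bound over at most $mN$ good positions, this has probability less than $2^{-N^\beta}$. Hence some fixed choice of the frozen bits meets the same bound, for uniformly distributed messages.

\emph{Complexity.} Each user performs one multiplication by $G^{\otimes n}$. For block $b$, the decoder computes the likelihoods of the $K$ copies of $W_b$ found in the proof of Lemma~\ref{lem:split}. Each is a sum over at most $2^{mL}$ inputs of the base code, so its cost does not depend on $N$. The decoder then runs single-user successive cancellation to estimate $A_b$, and multiplies the estimate by $G^{\otimes k}$ for use in later blocks. By (F3), the $mL$ blocks cost $O(N\log N)$ in total.
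\end{proof}

\subsection{Comparison with earlier proofs}

The proof in \cite{MELK} minimizes $\|\bR^{(\pi)}-\bQ\|$ over all of $\cP_L$. It builds a directed graph on the users from the adjacent bits of the minimizer, and shows that each user below target can reach one that is not. It then compares squared distances after a transposition along each edge of such a path, and treats the users above target by symmetry. The comparison divides by the rate that a transposition transfers, so transpositions that transfer no rate need an additional argument. The proof of Theorem~\ref{thm:cover} uses no distance, graph or path, and its upper bound follows from its lower bound by summation. A step that changes no rate is harmless, because the delay still grows.

The proof of \cite[Proposition~2]{WS} decodes bits of the first user until a constraint for some subset of users is nearly tight. It then splits the problem into two smaller ones with side information, and checks the rate constraints for each. The constraint is tight only up to $1/L$, so rounding errors pass into both subproblems and on through the induction. No explicit resolution is stated there. The delay argument keeps one channel and one target throughout, and it has no induction on $m$ and no errors to accumulate.

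For the passage from the base code to length $N$, Lemma~\ref{lem:split} replaces the channel recursion and induction of \cite{MELK} by one Kronecker factorization. This is the usual multilevel view of polar codes, as in \cite{Seidl}.

\section{Discussion and conclusion}\label{sec:end}

We have shown that one integer delay per user is enough to approximate every point of the dominant face, and that suitable delays are found by repeatedly postponing a user who is short of rate. For two users, the delays $(t_1,0)$ with $0\le t_1\le L$ give the orders $1^{L-t_1}2^L1^{t_1}$ of \cite{Arikan3}, so the procedure extends Ar{\i}kan's sweep to any number of users. Together with single-user polarization, it proves that polar codes achieve the whole uniform rate region. It also shows that every rate can be matched to within $1/L$, however many users there are.

\end{document}
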